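\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\xx}{\mathbf{x}}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{On the Agreement of Iterative and Bayesian Imputations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iterative imputation fills in each incomplete variable in turn from a regression on the rest. Liu, Gelman, Hill, and Su stated conditions under which, for compatible regressions, its stationary distribution approaches a joint Bayesian posterior in total variation. We give a short proof built on one entropy inequality and one linear identity. The original statement lacks a condition on excursions from the region where the two procedures are close, and we show by example that it is false without one. We prove it under an added condition that is necessary as well as sufficient, so the result covers every case in which the original conclusion is true. The original moment and aperiodicity assumptions are not needed.
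\end{abstract}

\section{Introduction}

Iterative imputation completes a data set by cycling through its variables, fitting a regression of each on the others and redrawing its missing entries from the fit. The result is a Markov chain that resembles a Gibbs sampler. But each regression has its own prior, so the chain need not be the Gibbs sampler of any joint model, even when the regressions are the conditionals of one family.

The main theorem of Liu, Gelman, Hill, and Su \cite[Theorem 1]{LGHS} says that this discrepancy disappears in large samples. Its argument conditions both chains on a large set $A_n$, transfers a small set and a drift function from one conditioned chain to the other, applies a quantitative convergence theorem \cite{Bax,Ros} to each, compares their $k$-step laws, and finally removes the conditioning. The last step, Lemma 1 of \cite{LGHS}, is stated without proof. (Statement numbers, and our comments on the statements, refer to the arXiv version.)

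This paper does three things.
\begin{enumerate}
\item We prove the theorem by looking at a single sweep of each chain in equilibrium (Theorem \ref{ThmMain}). No convergence theorem for Markov chains is used, and no small set or drift function is constructed for the iterative chain. The moment condition in Proposition 2 of \cite{LGHS} and the aperiodicity condition in its Appendix C are dropped.

\item We add one hypothesis, A4, and show that it follows from the conclusion (Theorem \ref{ThmNec}). It therefore excludes no case in which the conclusion holds. It is automatic when $A_n$ is the whole state space, and we give a simple sufficient condition for it in general.

\item We show that the hypothesis cannot be omitted. Section \ref{SecEx} gives a fixed model with fixed priors that meets all the conditions of \cite[Theorem 1]{LGHS} and violates its conclusion.
\end{enumerate}

Our work draws on the literatures on imputation and on perturbed Markov chains. The comparison of two posteriors through the ratio of their priors is taken from \cite{LGHS}. Conditions for exact agreement in finite samples are given in \cite{Hughes}, and \cite{ZR} studies data with at most one missing value per case. General perturbation bounds such as \cite{MRS,RS} start from a convergence rate for one chain and a stability condition for the other.

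The two devices we use are classical. Applying the entropy inequality to the logarithm of a drift function comes from large deviation theory \cite{DV,DE}; see \cite{BR} for perturbation bounds in this spirit. Subtracting a minorizing measure from a kernel is the regeneration method of \cite{AN,Num}, used for perturbations in \cite{Kar}. That truncating a chain can distort its stationary distribution is also well known \cite{GS}.

Section \ref{SecBack} fixes notation. Section \ref{SecComp} states three lemmas and derives the theorems from them. Section \ref{SecEx} contains the example and Section \ref{SecDisc} some closing comments. The lemmas are proved in the appendix.

\section{Background}\label{SecBack}

\subsection{Bayesian and iterative imputation}

The data $\xx=(\xx_1,\dots,\xx_p)$ consist of $n$ cases on a fixed number $p$ of variables. Write $\xx_j^{obs}$ and $\xx_j^{mis}$ for the observed and missing parts of variable $j$, and $\xx_{-j}$ for the other variables. Missingness is ignorable. A state $w$ is a completion of the observed data, and all spaces are standard Borel.

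A joint model $f(\xx|\theta)$ with prior $\pi$ gives a posterior distribution $\nu_1$ of the missing values. Conditional models $g_j(\xx_j|\xx_{-j},\theta_j)$ with priors $\pi_j$ define the iterative procedure. There are thus two ways to update variable $j$.
\begin{description}
\item[Kernel $P_j$.] Draw $\theta$ from its posterior given $(\xx_j^{obs},\xx_{-j})$, and then $\xx_j^{mis}$ from $f$. This is a draw from the conditional distribution of $\xx_j^{mis}$ under $\nu_1$.
\item[Kernel $Q_j$.] Draw $\theta_j$ from the density proportional to $g_j(\xx_j^{obs}|\xx_{-j},\theta_j)\pi_j(\theta_j)$, and then $\xx_j^{mis}$ from $g_j$.
\end{description}
The \emph{Gibbs chain} has kernel $K_1=P_1\cdots P_p$ and the \emph{iterative chain} has kernel $K_2=Q_1\cdots Q_p$. As in \cite{LGHS}, they are assumed to have unique stationary distributions, $\nu_1$ and $\nu_2$. A \emph{sweep} is the path of $p+1$ states formed by a starting state and the $p$ updates.

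All these objects depend on the observed data. Inequalities below are for fixed observed data, and limits are in probability as $n\to\infty$.

\subsection{Total variation and relative entropy}

Let $\|m\|$ be the total mass of $|m|$ for a signed measure $m$. For probability measures, $d_{TV}(P,Q)=\sup_B|P(B)-Q(B)|=\|P-Q\|/2$. Let $D(P\|Q)=\int\log(dP/dQ)\,dP$, with value $\infty$ unless $P\ll Q$. We use four textbook facts \cite{PW}.
\begin{itemize}
\item \emph{Data processing.} Applying the same Markov kernel to $P$ and $Q$ does not increase $D(P\|Q)$.
\item \emph{Chain rule.} For two finite Markov paths with the same initial law, $D$ is the sum of the relative entropies of the steps, averaged under the first path law.
\item \emph{Pinsker's inequality.} $d_{TV}(P,Q)\le\sqrt{D(P\|Q)}$.
\item \emph{Entropy inequality.} $\int\varphi\,dP\le D(P\|Q)+\log\int e^{\varphi}\,dQ$ for measurable $\varphi\ge0$.
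\end{itemize}

\section{Compatible conditional models}\label{SecComp}

\subsection{Compatibility and the prior ratio}

\begin{definition}[\cite{LGHS}]
The models $g_j$ are \emph{compatible} with $f$ if there are surjective maps $t_j$ between the parameter spaces such that $f(x_j|x_{-j},\theta)=g_j(x_j|x_{-j},t_j(\theta))$ for all $j$ and $\theta$.
\end{definition}

Under compatibility, $P_j$ and $Q_j$ impute in the same way once $\theta_j=t_j(\theta)$ has been drawn. Let $\Pi_j^w$ be the law of $\theta_j$ in the update $P_j$ from $w$. Its density is proportional to $g_j(\xx_j^{obs}|\xx_{-j},\theta_j)\,\pi_{j,\xx_{-j}}(\theta_j)$, where $\pi_{j,\xx_{-j}}$ is the density of the image of $f(\xx_{-j}|\theta)\pi(\theta)\,d\theta$ under $t_j$. So $Q_j$ draws $\theta_j$ from $\Pi_j^w$ reweighted by the prior ratio
\[
L_j=\pi_j/\pi_{j,\xx_{-j}},
\]
which is taken to be finite, as in \cite{LGHS}.

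Let $A=A_n=\{\xx:|\hat\theta(\xx)|\le\gamma\}$, where $\hat\theta$ is the complete-data maximum likelihood estimate; the proofs work for any measurable set $A$. We require that for each $j$ and each $w\in A$ there be a number $\ell>0$ with
\begin{equation}\label{prior}
\int (L_j/\ell-1)^2\,d\Pi_j^w\le\varepsilon^2 .
\end{equation}

\begin{remark}\label{RemPrior}
Propositions 1 and 2 of \cite{LGHS} assume that
\[
\sqrt n\,|L_j(\theta_j)-L_j(m)|\le|\partial L_j(m)|\,Z_j(\theta_j),
\]
where $m$ is the posterior mean, and that $\partial\log L_j$ and the second moment of $Z_j$ are bounded on $A_n$. This gives \eqref{prior} with $\ell=L_j(m)$ and $\varepsilon=O(n^{-1/2})$.
\end{remark}

\subsection{Relative entropy between the transition kernels}

We treat both stationary distributions through one notion.

\begin{definition}
Let $\kappa\ge0$ and let $\eta$ be a finite measure. A probability measure $\nu$ is \emph{$(\kappa,\eta)$-invariant} if there is a Markov kernel $H$ such that
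\begin{gather}
\int_A D\big(H(w,\cdot)\,\|\,K_1(w,\cdot)\big)\,\nu(dw)\le\kappa,\label{inv1}\\
\nu(B)\le\int_A H(w,B\cap A)\,\nu(dw)+\eta(B)\quad\text{for all measurable }B.\label{inv2}
\end{gather}
\end{definition}

Let $X_0,\dots,X_p$ be a sweep of the iterative chain with $X_0\sim\nu_2$, so that $X_p\sim\nu_2$ too. Put
\[
F=\{X_j\notin A\text{ for some }0\le j\le p\},\qquad \eta_2(B)=\Pr(X_p\in B,\,F).
\]
Also put $\delta=\nu_1(A^c)$ and $\bar\nu_1=\nu_1(\,\cdot\,|A)$.

\begin{lemma}\label{LemInv}
Suppose that the models are compatible, that \eqref{prior} holds with $\varepsilon\le1/2$, and that $\delta<1$. Let $\kappa=p\max\{4\varepsilon^2,\delta/(1-\delta)\}$. Then $\nu_2$ is $(\kappa,\eta_2)$-invariant and $\bar\nu_1$ is $(\kappa,0)$-invariant.
\end{lemma}

\subsection{Comparison of the invariant distributions}

As in \cite{LGHS}, the mixing assumption concerns the conditioned Gibbs kernel
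\[
K(w,B)=K_1(w,B\cap A)/K_1(w,A),\qquad w\in A.
\]
We require a set $C\subset A$, a probability measure $\mu$ on $A$, a function $V:A\to[1,\infty)$, and constants $q\in(0,1]$, $\lambda\in(0,1)$, $b\in(0,\infty)$ such that
\begin{equation}\label{drift}
K(w,\cdot)\ge q\mu\ \text{ for }w\in C,\qquad KV\le b\ \text{ on }C,\qquad KV\le\lambda V\ \text{ on }A\setminus C.
\end{equation}
Set $V=0$ outside $A$, and write
\[
c=\log\frac{2}{1+\lambda}>0,\qquad \rho=\frac{\lambda+b/q}{1+b/q}<1.
\]
The next lemma bounds the tail of $V$ under a nearly invariant measure. The one after it shows that all nearly invariant measures with a small tail are close to one fixed measure.

\begin{lemma}\label{LemTail}
Assume \eqref{drift}. If $\nu$ is $(\kappa,\eta)$-invariant and $M\ge1$, then
\[
c\,\nu(V>M)\le \frac bM+\kappa+\int\log(1+V)\,d\eta .
\]
\end{lemma}

\begin{lemma}\label{LemReg}
Assume \eqref{drift}. For each integer $T\ge1$ there is a probability measure $\sigma_T$ such that, for every $(\kappa,\eta)$-invariant $\nu$ and every $M\ge1$,
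\[
d_{TV}(\nu,\sigma_T)\le\nu(V>M)+(M+b/q)\rho^T+2T\big(\sqrt\kappa+\|\eta\|\big).
\]
\end{lemma}

The main theorem follows directly.

\begin{theorem}\label{ThmMain}
Let the conditional models be compatible with $f$, and assume the following.
\begin{itemize}
\item[A1] $\nu_i(A_n)\to1$ for $i=1,2$.
\item[A2] With probability tending to one, \eqref{drift} holds with constants $q,\lambda,b$ free of $n$ and of the data. The objects $C,\mu,V$ may depend on both.
\item[A3] With probability tending to one, \eqref{prior} holds with $\varepsilon=\varepsilon_n\to0$.
\item[A4] $\Pr(F)\to0$, and $\nu_2(V>M_n)\to0$ for every nonrandom sequence $M_n\to\infty$.
\end{itemize}
Then $d_{TV}(\nu_1,\nu_2)\to0$ in probability. Moreover, given A1--A3, condition A4 is implied by
\begin{itemize}
\item[A5] $r_n:=E\big[\{1+\log(1+V(X_p))\}\,\ind_F\big]\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $\kappa$ from Lemma \ref{LemInv}; it tends to $0$ by A1 and A3. Lemma \ref{LemTail} gives
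\begin{equation}\label{tails}
c\,\bar\nu_1(V>M)\le b/M+\kappa,\qquad c\,\nu_2(V>M)\le b/M+\kappa+r_n .
\end{equation}
Since also $\Pr(F)\le r_n$, condition A5 implies A4.

Now apply Lemma \ref{LemReg} to $\bar\nu_1$ and to $\nu_2$. As $d_{TV}(\nu_1,\bar\nu_1)=\delta$ and $\|\eta_2\|=\Pr(F)$,
\begin{equation}\label{main}
\begin{split}
d_{TV}(\nu_1,\nu_2)\le{}&\delta+\bar\nu_1(V>M)+\nu_2(V>M)\\
&+2(M+b/q)\rho^T+4T\big(\sqrt\kappa+\Pr(F)\big).
\end{split}
\end{equation}
Let $M=T$ tend to infinity along a nonrandom sequence, slowly enough that the last term tends to $0$ in probability. The other terms vanish by A1, \eqref{tails}, and A4.
\end{proof}

\begin{remark}
Conditions A1--A3 are those of \cite[Theorem 1]{LGHS}, with the moment condition removed. A1 is printed there with limit $0$, a misprint for the limit $1$ in its Lemma 1. A2 is its small set and drift condition, with $V\ge1$ and the constants uniform, as the convergence bound quoted in its Appendix C requires. A3 is weaker than its condition on the priors, by Remark \ref{RemPrior}.
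\end{remark}

\begin{remark}
If $A_n$ is the whole state space, then $r_n=0$ and nothing has been added, even when $V$ is unbounded. If $V$ is at most polynomial in $n$ on $A_n$, then A5 holds as soon as $\Pr(X_j\notin A_n)=o_p(1/\log n)$ for each $j$. The proof also gives a rate. Put $t=\varepsilon_n+\sqrt\delta+r_n$, and take $M=1/t$ and $T=\lceil2\log t/\log\rho\rceil$ in \eqref{tails} and \eqref{main}. For small $t$ this yields $d_{TV}(\nu_1,\nu_2)=O(t\log(1/t))$.
\end{remark}

\subsection{On the necessity of condition A4}

\begin{theorem}\label{ThmNec}
For compatible models satisfying A1--A3, if $d_{TV}(\nu_1,\nu_2)\to0$, then A4 holds.
\end{theorem}

\begin{proof}
We have $\nu_2(V>M_n)\le d_{TV}(\nu_1,\nu_2)+\bar\nu_1(V>M_n)\to0$ by \eqref{tails}.

For $\Pr(F)$, use the hybrid sweep from the proof of Lemma \ref{LemInv}, started from $\nu_2$. It agrees with the iterative sweep up to the first visit to $A^c$, so it visits $A^c$ with probability $\Pr(F)$. By Pinsker's inequality, its law is within $\sqrt\kappa+d_{TV}(\nu_1,\nu_2)$ of the law of a Gibbs sweep started from $\nu_1$. Every state of that Gibbs sweep has law $\nu_1$. Hence
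\[
\Pr(F)\le(p+1)\delta+\sqrt\kappa+d_{TV}(\nu_1,\nu_2)\to0 .
\]
\end{proof}

\section{Random walk example}\label{SecEx}

This section shows that the hypotheses of \cite[Theorem 1]{LGHS} do not suffice. It is not used in the proofs. In the example the iterative chain seldom leaves $A_n$, but it can re-enter very far from $C$, and it spends most of its time on the way back.

\paragraph{The model and the data.}
A case is a triple $(u,v,z)$. The variable $z\in\{1,2,\dots\}$ is always observed and has a parameter-free law with unbounded support. For $\theta\in\mathbb R$ put $N=4^z$ and $h=\max\{-1,\min\{1,\theta/z\}\}$. Consider the bipartite graph on the vertices $0,1,\dots,N,+,-$ with edge weights
\[
\{k,k+1\}:\ 2^{-k}\ \ (0\le k<N),\qquad \{0,\pm\}:\ \frac{1\pm h}{z},\qquad \{N,\pm\}:\ 2^{-N}(1\mp h).
\]
The total weight is $2+2/z$. Given $z$, choose an edge with probability proportional to its weight. Let $u$ be its even-numbered endpoint and $v$ the other endpoint. The $g_j$ are the conditionals of this model, with $\theta_j=\theta$. All priors have density $e^{-|\theta|}/2$.

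In the sample, the $z$'s are i.i.d.\ and every case has $(u,v)=(0,1)$. The pair $(u,v)$ is missing in one case only, the first with the largest $z$, so it is missing at random. From now on $(u,v,z)$ refers to that case. Note that $z\to\infty$ almost surely.

\paragraph{The two chains.}
The likelihood of the complete cases is free of $\theta$. The completed-data likelihood is constant unless $v=\pm$, when it is maximized on one of the half-lines $\theta\ge z$ and $\theta\le-z$. Let $\hat\theta$ be the maximizer of least modulus. For any fixed $\gamma>0$ we then have $A_n=\{v\ne\pm\}$ once $z>\gamma$.

In each chain, the value most recently drawn performs an irreducible walk on the graph, with two steps per sweep. Because $h$ has prior mean $0$, the Gibbs walk uses the weights with $h=0$. It steps down with probability $2/3$ from each of $1,\dots,N-1$, and with probability $1/2$ from $N$.

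The total weight at each vertex other than $\pm$ is free of $\theta$, so the iterative walk differs only at $\pm$. There it draws $\theta$ from the prior. With probability $e^{-z}/2$ this makes $1\pm h=0$ and forces a move to $N$.

\paragraph{The conditions on priors and drift.}
For $w\in A_n$ the marginal likelihood $f(\xx_{-j}|\theta)$ is free of $\theta$, so each $L_j$ is constant. All the conditions of \cite{LGHS} on $L_j$, including the moment condition, therefore hold with $Z_j=0$.

Take $C=\{v=1\}$ and $V=2^{v/2}$ on $A_n$. On $C$, the measure $K(w,\cdot)$ does not depend on $w$, gives $C$ mass at least $1/2$, and satisfies $KV\le3$. For $3\le v\le N-3$,
\[
KV/V=\big(\tfrac23\,2^{-1/2}+\tfrac13\,2^{1/2}\big)^2=\tfrac89 ,
\]
and for $v=N-1$ the ratio is $11/15$. So the small set, aperiodicity, and drift conditions hold with uniform constants.

\paragraph{The stationary distributions.}
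The weights with $h=0$ give $\nu_1(A_n^c)\to0$ and $\nu_1(u=0)\ge1/2$.

Let $\omega$ be the stationary law of the iterative walk. The mass it gives a vertex is the reciprocal of the mean return time to that vertex. By the gambler's ruin formula, the walk from $N-1$ reaches $0$ before $N$ with probability at least $1/2$. So from $N$, with probability at least $1/4$, it descends the whole path before returning, which takes at least $N$ steps. Thus $\omega(N)\le4/N$.

From $0$ the walk moves to $\{+,-\}$ with probability $2/(z+2)$, and from there to $N$ with probability at least $e^{-z}/2$. Hence
\[
\frac1{\omega(0)}\ge\frac{2}{z+2}\cdot\frac{e^{-z}}2\cdot\frac{4^z}4\to\infty .
\]
The vertices $\pm$ can be entered only from $0$ and $N$, so $\omega(\{+,-\})\le\omega(0)+\omega(N)\to0$. Since the graph is bipartite,
\[
\nu_2(A_n^c)=2\omega(\{+,-\})\to0,\qquad \nu_2(u=0)=2\omega(0)\to0 .
\]
So A1 holds as well, and yet $\liminf d_{TV}(\nu_1,\nu_2)\ge1/2$ almost surely. The two chains conditioned on $A_n$ are identical here, so the step of \cite{LGHS} that fails is its Lemma 1.

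\section{Discussion}\label{SecDisc}

Two facts account for the agreement of the two imputation methods. A small change in relative entropy preserves the drift of $\log V$, with no further moment assumption. Regeneration then identifies the stationary distribution from approximate invariance alone.

The example of Section \ref{SecEx} is deliberately irregular: the sample is not drawn from the model, and the complete cases say nothing about $\theta$. The hypotheses of \cite[Theorem 1]{LGHS} allow this, but we do not claim that the conclusion fails for any standard regression model. It would be useful to have regularity conditions under which A1 implies A5. Checking A2 remains a separate task for each model, and we have not considered the consistency theorem of \cite{LGHS} for incompatible models.

\appendix

\section{Proofs in Section \ref{SecComp}}

\begin{proof}[Proof of Lemma \ref{LemInv}]
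\emph{The measure $\nu_2$.} Fix $w\in A$ and take moments under $\Pi_j^w$. By \eqref{prior}, $L_j/\ell$ has mean at least $1-\varepsilon\ge1/2$ and variance at most $\varepsilon^2$. The law of $\theta_j$ in the update $Q_j$ has density $r=L_j/EL_j$ with respect to $\Pi_j^w$. Data processing and $\log r\le r-1$ give
\[
D\big(Q_j(w,\cdot)\,\|\,P_j(w,\cdot)\big)\le E[r\log r]\le \operatorname{Var}r\le4\varepsilon^2 .
\]
Define a \emph{hybrid sweep} whose $j$-th step uses $Q_j$ if the current state is in $A$ and $P_j$ otherwise. Let $H(w,\cdot)$ be the law of its last state when it starts at $w$. By the chain rule, from any start its path has relative entropy at most $4p\varepsilon^2$ with respect to the Gibbs sweep. Data processing gives \eqref{inv1}. The hybrid and iterative sweeps have the same law on paths that stay in $A$, so
\[
\nu_2(B)=\Pr(X_p\in B,\,F^c)+\eta_2(B)\le\int_AH(w,B\cap A)\,\nu_2(dw)+\eta_2(B).
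\]

\emph{The measure $\bar\nu_1$.} Let $a_j(w)=P_j(w,A)$, which is the conditional probability of $A$ given $\xx_{-j}$ under $\nu_1$. It is positive $\bar\nu_1$-almost surely. The kernel $\bar P_j(w,B)=P_j(w,B\cap A)/a_j(w)$ is the Gibbs update for $\bar\nu_1$, so it preserves $\bar\nu_1$. Thus $H=\bar P_1\cdots\bar P_p$ satisfies \eqref{inv2} with $\eta=0$. The relative entropy of $\bar P_j(w,\cdot)$ with respect to $P_j(w,\cdot)$ is $-\log a_j(w)$, and
\[
\int_A-\log a_j\,d\nu_1=\int-a_j\log a_j\,d\nu_1\le\int(1-a_j)\,d\nu_1=\delta .
\]
The chain rule and data processing give \eqref{inv1} with the bound $p\delta/(1-\delta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemTail}]
Let $\varphi=\log(1+V/M)$ and $s(w)=b/M+D(H(w,\cdot)\|K_1(w,\cdot))$. Since $V$ vanishes outside $A$, we have $K_1V\le KV\le\lambda V+b$ on $A$. Hence $\log K_1e^{\varphi}\le b/M+\log(1+\lambda V/M)$ there, and the entropy inequality gives
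\[
H\varphi\le s+\log(1+\lambda V/M)\le s+\varphi-c\,\ind\{V>M\}\qquad\text{on }A.
\]
To avoid assuming that $\varphi$ is integrable, put $\varphi_k=\min\{\varphi,k\}$. Use the last display where $\varphi\le k$, and $H\varphi_k\le k$ elsewhere. This gives
\[
H\varphi_k\le s+\varphi_k-c\,\ind\{V>M,\ \varphi\le k\}\qquad\text{on }A.
\]
Now \eqref{inv2}, \eqref{inv1}, and $\varphi_k\le\log(1+V)$ yield
\[
\int\varphi_k\,d\nu\le\frac bM+\kappa+\int\varphi_k\,d\nu-c\,\nu(V>M,\ \varphi\le k)+\int\log(1+V)\,d\eta .
\]
Cancel $\int\varphi_k\,d\nu$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemReg}]
Extend $K$ by $K(w,\cdot)=\mu$ for $w\notin A$, and let $e=\nu-\nu K$. By \eqref{inv2}, \eqref{inv1}, and the inequalities of Pinsker and Jensen,
\[
\nu(B)\le\int_AK_1(w,B\cap A)\,\nu(dw)+\sqrt\kappa+\|\eta\|\le\nu K(B)+\sqrt\kappa+\|\eta\|
\]
for every $B$. Since $e$ has total mass zero, $\|e\|\le2(\sqrt\kappa+\|\eta\|)$.

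Define a nonnegative kernel by $R(w,\cdot)=K(w,\cdot)-q\ind_C(w)\mu$ on $A$, and $R=0$ outside $A$. Then $\nu=a\mu+\nu R+e$, where $a=q\nu(C)+\nu(A^c)$. Substituting this identity into itself gives
\[
\nu=a\,m+\nu R^T+\sum_{k=0}^{T-1}eR^k,\qquad\text{where } m=\sum_{k=0}^{T-1}\mu R^k .
\]
The measure $m$ does not depend on $\nu$; set $\sigma_T=m/\|m\|$. As $R\ind\le\ind$,
\[
\|\nu-am\|\le\Delta:=\int R^T\ind\,d\nu+T\|e\| .
\]
Comparing total masses gives $\|am-\sigma_T\|=\big|a\|m\|-1\big|\le\Delta$. Therefore $d_{TV}(\nu,\sigma_T)\le\Delta$.

It remains to bound $R^T\ind$. Let $W=V+b/q$. On $C$ we have $RW\le b+(1-q)b/q=b/q$, and on $A\setminus C$ we have $RW\le\lambda V+b/q$. Because $V\ge1$ on $A$, both bounds are at most $\rho W$. The measures $R(w,\cdot)$ are carried by $A$, where $W\ge1$, so $R^T\ind\le\min\{1,\rho^TW\}$. Hence
\[
\int R^T\ind\,d\nu\le\nu(V>M)+(M+b/q)\rho^T .
\]
\end{proof}

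\end{document}
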